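\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\le{\leqslant}\def\ge{\geqslant}\def\eps{\varepsilon}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\T{\mathsf T}\def\e{\mathbf e}
\def\sa{\mathsf a}\def\sn{\mathsf n}
\def\vc{\mathbf c}\def\vh{\mathbf h}\def\vn{\mathbf n}\def\vs{\mathbf s}
\def\vt{\mathbf t}\def\vu{\mathbf u}\def\vx{\mathbf x}\def\vy{\mathbf y}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cO{\mathcal O}\def\cR{\mathcal R}
\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cX{\mathcal X}\def\cY{\mathcal Y}
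\def\cZ{\mathcal Z}
\def\fB{\mathfrak B}\def\fD{\mathfrak D}\def\fG{\mathfrak G}\def\fQ{\mathfrak Q}
\def\mand{\qquad\text{and}\qquad}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Large Gauss sums and Hausdorff measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker, Chen and Shparlinski have found the Hausdorff dimension of the set of coefficients for which the Gauss sum of length $N$ is at least $N^{\alpha}$ infinitely often. We determine the Hausdorff measure of such sets, for every dimension function, for an arbitrary threshold $\psi(N)$, and for Gauss sums in any number $k$ of variables. The measure is zero or full according as an explicit series converges or diverges, and $\psi$ need not be monotonic. For the threshold $N^{k\alpha}$ with $1/2<\alpha<1$ the dimension is $\min\{2k(k+2)(1-\alpha),\,k/2+k(k+2)(1-\alpha)\}$, and the measure in this dimension is infinite. It remains infinite for $N^{k\alpha}(\log N)^{\gamma}$ exactly when $\gamma\le 1/(2k+4)$.
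\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set-up and motivation}
We fix an integer $k\ge1$ and put
$$
\kappa=k(k+1)/2,\qquad m=k+\kappa,\qquad w=k+2\kappa=k(k+2).
$$
A point $\vx$ of $\T_m=[0,1]^m$, or of $\R^m$, is the list of coefficients of a polynomial
$$
P_\vx(\vn)=\sum_{1\le i\le k}x_in_i+\sum_{1\le i\le j\le k}x_{ij}n_in_j .
$$
With $\e(z)=\exp(2\pi iz)$, the associated \textit{Gauss sums} are
$$
G_k(\vx;N)=\sum_{\vn\in\{1,\ldots,N\}^k}\e(P_\vx(\vn)).
$$
Given a function $\psi:\N\to(0,\infty]$, we are interested in the size of
$$
\cE_k(\psi)=\{\vx\in\T_m:~|G_k(\vx;N)|\ge\psi(N)\text{ for infinitely many }N\in\N\}.
$$

When $\psi(N)$ is close to $N^{k/2}$, this is a question about the Lebesgue measure. Following the work of Fiedler, Jurkat and K\"orner~\cite{FJK} on sums without a linear term, Fedotov and Klopp~\cite{FK} have proved that for a positive non-decreasing function $g$,
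\begin{equation}\label{eq:FK}
G_1(\vx;N)=O_\vx\bigl(N^{1/2}g(\log N)\bigr)\text{ for almost all }\vx
\quad\Longleftrightarrow\quad \sum_{n=1}^\infty g(n)^{-6}<\infty .
\end{equation}
For any $k$, Marklof and Welsh~\cite{MW1,MW2}, improving on Cosentino and Flaminio~\cite{CF}, have obtained the bound $O_\vx(N^{k/2}g(\log N))$ almost everywhere when $\sum g(n)^{-2k-4}$ converges. Limit laws in several variables are studied by Griffin, Marklof and Osman~\cite{GMO}.

For larger $\psi$ the set $\cE_k(\psi)$ is a null set. After earlier bounds of Chen and Shparlinski~\cite{ChSh-AM,ChSh-JNT}, its dimension for $k=1$ and $\psi(N)=N^\alpha$ has been found by Baker, Chen and Shparlinski~\cite[Theorem~2.1]{BCS}:
\begin{equation}\label{eq:BCS}
\dim\cE_1(N^\alpha)=\min\{7/2-3\alpha,\ 6(1-\alpha)\},\qquad 1/2<\alpha<1 .
\end{equation}
(In~\cite{BCS} this set is called $\cE_{2,\alpha}$.) This is the quadratic case of a conjecture which originates in the work of Chen, Kerr, Maynard and Shparlinski~\cite{CKMS}.

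The dimension does not see factors $N^{o(1)}$ in $\psi$. In particular, \eqref{eq:BCS} leaves open whether the measure in the critical dimension is zero, finite or infinite. In Diophantine approximation such questions are settled by Jarn\'ik's zero--infinity law, see~\cite{BDV}, and our goal is the corresponding law for Gauss sums.

\begin{definition}
A dimension function is a continuous non-decreasing function $f:(0,\infty)\to(0,\infty)$ such that $f(r)\to0$ as $r\to0$ and $r^{-m}f(r)$ is non-increasing. For $\cF\subseteq\R^m$ and $0<\delta\le\infty$ let
$$
\cH^f_\delta(\cF)=\inf\Bigl\{\sum_if(\diam\cU_i):~\cF\subseteq\bigcup_i\cU_i,\ \diam\cU_i\le\delta\Bigr\},
$$
where the covers are countable and $f(0)=0$. The Hausdorff $f$-measure of $\cF$ is $\cH^f(\cF)=\lim_{\delta\to0}\cH^f_\delta(\cF)$. For $f(r)=r^s$ we write $\cH^s$.
\end{definition}

The condition on $r^{-m}f(r)$ is only a normalisation: replacing $f(r)$ by $\inf_{0<t\le r}(r/t)^mf(t)$ changes $\cH^f$ on $\R^m$ by a bounded factor.

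\subsection{New results and methods}
We compute $\cH^f(\cE_k(\psi))$ for all $k$, all $f$ and all $\psi$. Both~\eqref{eq:FK} and~\eqref{eq:BCS} are special cases. It turns out that the series in~\eqref{eq:FK} also governs the critical Hausdorff measure for every $\alpha\in(1/2,1)$.

The proof rests on two estimates, in which only constant factors may be lost:
\begin{itemize}
\item a covering theorem for the points at which the sum is large for at least one length $N\ge N_0$, see Theorem~\ref{thm:cover};
\item a spacing estimate for the rational points which produce large sums, for boxes of every shape between a cube and the natural parabolic shape, see Lemma~\ref{lem:spacing}.
\end{itemize}
Both come from counting Lagrangian sublattices of symplectic lattices. This structure is special to quadratic polynomials, and we do not obtain anything on the conjecture of~\cite{CKMS} for degree three or more.

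\subsection{Notation}
The constants implied by $O$, $\ll$, $\gg$ and $\asymp$ depend only on $k$, unless we say otherwise. We write $\lambda$ for the Lebesgue measure, $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. The set of symmetric $k\times k$ matrices over a ring $R$ is $\Sym_k(R)$, and ``modulo $1$'' means modulo integer matrices or vectors. We write $\vx=(\vy,X)$, where $\vy\in\R^k$ and $X\in\Sym_k(\R)$ are defined by
$$
P_\vx(\vn)=\vy\cdot\vn+\tfrac12\,\vn\cdot X\vn .
$$

All cubes and boxes have sides parallel to the axes. A box in $\R^m$ has \textit{shape} $(a,b)$ if its sides have length $a$ in the $k$ directions $x_i$ and length $b$ in the $\kappa$ directions $x_{ij}$. An \textit{$N$-box} is a box of shape $(N^{-1},N^{-2})$, so its volume is $N^{-w}$. A box is \textit{dyadic} if it is a product of half-open dyadic intervals. Powers of $2$ may have negative exponents.

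\section{Results for sets of large Gauss sums}

\subsection{The zero--full law}
For real $N\ge1$ and $q\ge1$ we define
$$
\Phi_f(N)=\min_{N^{-2}\le r\le N^{-1}}\frac{f(r)}{(Nr)^{k}},\qquad
N_\psi(q)=\min\bigl\{N\in\N:~\psi(N)\le N^kq^{-1/2}\bigr\},
$$
with the conventions $\min\emptyset=\infty$ and $\Phi_f(\infty)=0$. Up to a constant, $\Phi_f(N)$ is the cost of the best cover of an $N$-box. At a suitable rational point with denominator $q$ the sum grows like $N^kq^{-1/2}$, and $N_\psi(q)$ is the first length at which this reaches the threshold.

\begin{theorem}\label{thm:main}
Let $k\ge1$, let $\psi:\N\to(0,\infty]$ be arbitrary and let $f$ be a dimension function. For any cube $\fQ\subseteq\T_m$ we have
$$
\cH^f(\cE_k(\psi)\cap\fQ)=
\begin{cases}
0&\text{if }\ \displaystyle\sum_{q=1}^\infty q^{k+1}\Phi_f(N_\psi(q))<\infty,\\[4mm]
\cH^f(\fQ)&\text{if }\ \displaystyle\sum_{q=1}^\infty q^{k+1}\Phi_f(N_\psi(q))=\infty .
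\end{cases}
$$
\end{theorem}

Since $\psi$ may take the value $\infty$, the lengths $N$ can be restricted to any set of integers. The convergence case follows from the next result.

\begin{theorem}\label{thm:cover}
For any $N_0\in\N$ and $Q\ge1$, the set
$$
\cA(N_0,Q)=\bigl\{\vx\in\T_m:~|G_k(\vx;N)|\ge N^kQ^{-1/2}\text{ for some }N\ge N_0\bigr\}
$$
can be covered by $O(Q^{k+2})$ $N_0$-boxes.
\end{theorem}

\subsection{Dimension, critical measure and exact order}
For $\alpha\in(1/2,1)$ put
$$
s_k(\alpha)=\begin{cases}
k/2+k(k+2)(1-\alpha)&\text{if }\alpha\le1-1/(2k+4),\\
2k(k+2)(1-\alpha)&\text{if }\alpha>1-1/(2k+4).
\end{cases}
$$
Our first corollary extends~\eqref{eq:BCS} to any number of variables.

\begin{cor}\label{cor:dim}
Let $\alpha\in(1/2,1)$. If $\liminf_{N\to\infty}\log\psi(N)/\log N=k\alpha$, then
$$
\dim\cE_k(\psi)=s_k(\alpha).
$$
\end{cor}

The next two corollaries go beyond~\eqref{eq:BCS} already for $k=1$.

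\begin{cor}\label{cor:crit}
Let $\alpha\in(1/2,1)$ and $\psi(N)=N^{k\alpha}g(\log N)$, where $g$ is positive and non-decreasing on $[0,\infty)$. Then
$$
\cH^{s_k(\alpha)}(\cE_k(\psi))=
\begin{cases}
0&\text{if }\ \sum_{n=1}^\infty g(n)^{-2k-4}<\infty,\\
\infty&\text{if }\ \sum_{n=1}^\infty g(n)^{-2k-4}=\infty .
\end{cases}
$$
\end{cor}

\begin{cor}\label{cor:exact}
For any $\alpha\in(1/2,1)$ and $\gamma\in\R$, the set of $\vx\in\T_m$ with
$$
\limsup_{N\to\infty}\frac{\log\bigl(N^{-k\alpha}|G_k(\vx;N)|\bigr)}{\log\log N}=\gamma
$$
has Hausdorff dimension $s_k(\alpha)$.
\end{cor}

\subsection{Comparison}
The upper bound in~\eqref{eq:BCS} is derived in~\cite{BCS} from Baker's description of large Gauss sums, which loses a factor $N^{o(1)}$. For general $k$, the mean value theorem of Guo and Zhang~\cite{GZ} gives a version of Theorem~\ref{thm:cover} for a single length, with the same loss. By the method of~\cite{ChSh-JNT} this is enough for the upper bound in Corollary~\ref{cor:dim}, but not for Corollary~\ref{cor:crit}. The lower bound in~\eqref{eq:BCS} uses prime denominators and a theorem of Rynne~\cite{Rynne}. For our purpose the primes are too sparse by a logarithmic factor.

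For $f(r)=r^m$, Theorem~\ref{thm:main} is about the Lebesgue measure. It then recovers~\eqref{eq:FK} and, for the sums $G_k(\vx;N)$, the bound of~\cite[Theorem~1.2]{MW2}. Our concern here is with the other dimension functions.

\subsection{Ideas behind the proofs}
\subsubsection*{Convergence}
As in~\cite{MW1,MW2}, we split the cube of summation into smooth dyadic pieces and bound each piece by a height function. Our height is the reciprocal of the covolume of a lattice of rank $k$ in $\R^{2k+1}$, whose last coordinate records the linear term. After normalisation it is monotonic in $N$, so all lengths $N\ge N_0$ are treated at once.

\subsubsection*{Divergence}
At each scale $H$ we find about $H^w$ rational points near which the sums are large. We enlarge the $N$-boxes around them to volume about $\Phi_f(N)$, and show that almost every point lies in infinitely many enlarged boxes. This is a ubiquity argument in the spirit of~\cite{BDV,WW}. The difficulty is that for arbitrary $f$ and $\psi$ the shapes of the enlarged boxes vary irregularly, which is why we need the spacing estimate for all shapes. We return to the original boxes by a version, due to Zhong~\cite{Zhong} and He~\cite{He}, of the mass transference principle of Beresnevich and Velani~\cite{BV}.

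\section{Symplectic lattices and rational matrices}

\subsection{Lagrangians}
We equip $\R^{2k}$ with the form $\vh\cdot\vu'-\vu\cdot\vh'$ on pairs $(\vh,\vu)$, $(\vh',\vu')$, and put $\fG=\mathrm{Sp}_{2k}(\R)$ and $\Gamma=\mathrm{Sp}_{2k}(\Z)$. The Haar measure $dg$ is normalised so that $\fG/\Gamma$ has volume $1$. For $X\in\Sym_k(\R)$ and a positive diagonal matrix $M$ with entries $M_1,\ldots,M_k$, we define $\sn_X,\sa_M\in\fG$ by
$$
\sn_X(\vh,\vu)=(\vh,X\vh+\vu),\qquad \sa_M(\vh,\vu)=(M^{-1}\vh,M\vu).
$$
A number in place of $M$ stands for a scalar matrix. By the Iwasawa decomposition, every $g\in\fG$ is a map
\begin{equation}\label{eq:Iwasawa}
(\vh,\vu)\mapsto\bigl((A^{t})^{-1}\vh,\,A(X\vh+\vu)\bigr),\qquad A\in\mathrm{GL}_k(\R),\quad X\in\Sym_k(\R),
\end{equation}
followed by an isometry.

We write $\cov\Lambda$ for the covolume of a discrete group $\Lambda$ in its real span, with $\cov\{0\}=1$. A \textit{Lagrangian} is a primitive isotropic subgroup of $\Z^{2k}$ of rank $k$. The group $\Gamma$ permutes the Lagrangians transitively, and $\Gamma_\infty$ denotes the stabiliser of $W_\infty=\{0\}\times\Z^k$. For $X\in\Sym_k(\Q)$ we put
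$$
\Lambda_X=\{\vh\in\Z^k:~X\vh\in\Z^k\},\qquad q(X)=[\Z^k:\Lambda_X],
$$
and $W_X=\{(\vh,-X\vh):~\vh\in\Lambda_X\}$. The map $X\mapsto W_X$ is a bijection onto the set of Lagrangians which meet $W_\infty$ trivially.

Let $U\subseteq\Z^{2k}$ be primitive and isotropic of rank $k-n$, and let $U^\perp$ be its symplectic complement in $\Z^{2k}$. Then $U^\perp/U$ is isomorphic to $\Z^{2n}$ with its standard form. For each $g\in\fG$ there is $g'\in\mathrm{Sp}_{2n}(\R)$ such that
\begin{equation}\label{eq:quot}
\cov(gV)=\cov(gU)\cov\bigl(g'(V/U)\bigr),\qquad U\subseteq V\subseteq U^\perp .
\end{equation}
Indeed, $g'$ is obtained by projecting $gU^\perp$ to the Hermitian orthogonal complement of $gU$ in $\R^{2k}=\mathbb C^k$.

\subsection{Mean values}
The first lemma is classical, see~\cite{Siegel} for the underlying reduction theory.

\begin{lemma}\label{lem:Siegel}
For all $\delta>0$, with $W$ running over the Lagrangians,
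$$
\int_{\fG/\Gamma}\#\{W:~\cov(gW)\le\delta\}\,dg
=\operatorname{vol}\{g\in\fG/\Gamma_\infty:~\cov(gW_\infty)\le\delta\}\ll\delta^{k+1}.
$$
Moreover, for all $Q>0$ there are $O(Q^{k+1})$ matrices $X\in\Sym_k(\Q)$ modulo $1$ with $q(X)\le Q$.
\end{lemma}

\begin{proof}
The equality follows by unfolding. In the coordinates~\eqref{eq:Iwasawa}, with $Y=(A^tA)^{-1}$, the invariant measure is a multiple of $(\det Y)^{-k-1}dX\,dY$, and $\cov(gW_\infty)=(\det Y)^{-1/2}$. Modulo $\Gamma_\infty$ we take $X$ modulo $1$ and $Y$ reduced in the sense of Minkowski. The reduced $Y$ with $\det Y\le t$ have volume $ct^{(k+1)/2}$, where $c<\infty$. Integration over $t\ge\delta^{-2}$ gives the first bound.

If $X$ has entries in $[0,1)$ and $q(X)\le Q$, then $\cov(gW_X)\ll Q$ for all $g$ in a fixed compact neighbourhood of the identity. So the second bound follows from the first.
\end{proof}

To pass from $\fG/\Gamma$ to averages over $X$ we use the thickening argument of Margulis.

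\begin{lemma}\label{lem:thick}
There is a compact set $\cK\subseteq\fG$ with the following property. Let $M_1,\ldots,M_k\ge1$, and let $F,F^*$ be non-negative Borel functions on $\fG/\Gamma$ with $F(g)\le F^*(pg)$ for all $p\in\cK$ and all $g$. Then
$$
\int_{X\bmod1}F(\sa_M\sn_X)\,dX\ll\prod_{i<j}\max\Bigl\{\frac{M_i}{M_j},\frac{M_j}{M_i}\Bigr\}\int_{\fG/\Gamma}F^*(g)\,dg .
$$
\end{lemma}

\begin{proof}
For $A\in\mathrm{GL}_k(\R)$ and $B\in\Sym_k(\R)$ let
$$
p(A,B)=\begin{pmatrix}A&AB\\0&(A^t)^{-1}\end{pmatrix},
$$
so that $\sa_Mp(A,B)\sa_M^{-1}=p(M^{-1}AM,M^{-1}BM^{-1})$. Define $\cK$ by the conditions $|(A-I)_{ij}|\le1/(2k)$ and $|B_{ij}|\le1$. Let $\cK_M$ be the part of $\cK$ where also $|(A-I)_{ij}|\le M_i/(2kM_j)$ for all $i,j$. Its measure in $(A,B)$ is of the order of the reciprocal of the product in the statement.

For $p\in\cK_M$ we have $\sa_Mp\,\sa_M^{-1}\in\cK$, and hence $F(\sa_M\sn_X)\le F^*(\sa_Mp\,\sn_X)$. We integrate this over $p\in\cK_M$ and over $X$ with entries in $[0,1]$. The map $(A,B,X)\mapsto p(A,B)\sn_X$ is a diffeomorphism onto an open subset of $\fG$, and our parameters lie in a compact set independent of $M$. On this set $dg\asymp dA\,dB\,dX$, and its image covers $\fG/\Gamma$ with bounded multiplicity. It remains to use the invariance of $dg$ under $\sa_M$.
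\end{proof}

\subsection{Distribution of rational symmetric matrices}
For $H\ge1$, let $\cX(H)$ be the set of $X\in\Sym_k(\Q)$ such that $\Lambda_X=HA\Z^k$ for some real matrix $A$ with $\|A-I\|\le1/2$. This set is periodic modulo $1$, and its elements satisfy
$$
(H/2)^k\le q(X)\le(2H)^k .
$$

\begin{lemma}\label{lem:ubiq}
Distinct $X_1,X_2\in\cX(H)$ satisfy $\|X_1-X_2\|\ge(2H)^{-2}$. Any cube $\fQ\subseteq\Sym_k(\R)$ contains $\gg\lambda(\fQ)H^{2\kappa}$ elements of $\cX(H)$, provided that $H$ is large in terms of $\fQ$.
\end{lemma}

\begin{proof}
If $\vh_i\in\Lambda_{X_i}$, then $\vh_1\cdot(X_1-X_2)\vh_2\in\Z$. Both lattices have bases of vectors of length at most $2H$, and this integer is nonzero for some pair of basis vectors. This proves the first claim.

The group $\{\sn_X\}$ is the expanding horospherical subgroup of the flow $\sa_H$. Hence, as $H\to\infty$, the points $\sa_H\sn_X\Gamma$, with $X$ uniformly distributed in a fixed cube, become equidistributed in $\fG/\Gamma$, see~\cite{KM,Shah}. Thus for a proportion $\gg1$ of the $X$ in the middle half of $\fQ$ there is $\gamma\in\Gamma$ with
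$$
\sa_H\sn_X\gamma=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad \|A-I\|<1/2,\quad\|C\|<1 .
$$
The Lagrangian $\gamma(\Z^k\times\{0\})$ consists of the pairs $(\vh,\vu)$ with $\vh\in HA\Z^k$ and $X\vh+\vu=H^{-2}CA^{-1}\vh$. It therefore equals $W_{X_0}$, where $X_0=X-H^{-2}CA^{-1}\in\cX(H)$. So a set of measure $\gg\lambda(\fQ)$ lies within $O(H^{-2})$ of $\cX(H)\cap\fQ$, and the second claim follows.
\end{proof}

We also need to know that close pairs seldom have a difference of small rank.

\begin{lemma}\label{lem:rank}
Let $1\le\rho\le H^2$ and $0\le n\le k$. The number $R$ of pairs $X_1,X_2\in\cX(H)$, taken modulo simultaneous integer translations, with
$$
\|X_1-X_2\|\ll\rho H^{-2}\mand\rank(X_1-X_2)=n
$$
satisfies $R\ll H^{2\kappa}\rho^{n(k+1)/2}$.
\end{lemma}

\begin{proof}
For $n=0$ and $n=k$ this follows from the separation in Lemma~\ref{lem:ubiq}. Let $0<n<k$.

Let $F(g)$ be the number of pairs of Lagrangians $(W_1,W_2)$ such that $W_1\cap W_2$ has rank $k-n$ and all successive minima of $gW_1$ and $gW_2$ lie in $[C^{-1}\rho^{1/2},C\rho^{1/2}]$, where $C$ is a large constant. Put $M=H\rho^{-1/2}\ge1$. If $(X_1,X_2)$ is one of our pairs and $\|X-X_1\|\le M^{-2}$, then
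$$
|\sa_M\sn_X(\vh,-X_i\vh)|=|(\vh/M,\,M(X-X_i)\vh)|\asymp|\vh|/M,\qquad i=1,2 .
$$
Hence $(W_{X_1},W_{X_2})$ is counted by $F(\sa_M\sn_X)$. By Lemma~\ref{lem:thick}, after enlarging $C$, and by unfolding,
$$
M^{-2\kappa}R\ll\int_{\fG/\Gamma}F(g)\,dg=\int_{\fG/\Gamma_\infty}F_\infty(g)\,dg,
$$
where $F_\infty$ counts only the pairs with $W_1=W_\infty$.

The function $F_\infty$ is supported where the successive minima of $gW_\infty$ lie in the above interval. By Lemma~\ref{lem:Siegel} this set has volume $O(\rho^\kappa)$. It is a union of tori $\{g\sn_S\Gamma_\infty:~S\bmod1\}$, and the invariant measure disintegrates into the Haar measures of these tori. As $M^{2\kappa}\rho^\kappa=H^{2\kappa}$, it suffices to show that for each $g$ in this set
\begin{equation}\label{eq:fibre}
\int_{S\bmod1}F_\infty(g\sn_S)\,dS\ll\rho^{n(k+1)/2}.
\end{equation}

We sort the Lagrangians $W_2$ according to $U=W_\infty\cap W_2$, which is fixed by every $\sn_S$. Write $\cov(gU)=t\rho^{(k-n)/2}$. The lattice $gW_\infty$ is the image of $\Z^k$ under a linear map which multiplies lengths by $\asymp\rho^{1/2}$. So $t\gg1$, and by a theorem of Schmidt~\cite{Schmidt} there are $O(T^k)$ primitive subgroups $U\subseteq W_\infty$ of rank $k-n$ with $t\le T$.

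Fix $U$. After a change of basis in $\mathrm{GL}_k(\Z)$, which preserves the Haar measure in $S$, we may assume that $U$ is given by $\vh=0$ and $u_1=\ldots=u_n=0$. Then $\sn_S$ acts on $U^\perp/U=\Z^{2n}$ as $\sn_{S'}$, where $S'$ is the upper left $n\times n$ block of $S$, and $W_2/U=W_Z$ for some $Z\in\Sym_n(\Q)$. With $g'$ as in~\eqref{eq:quot}, the images of $W_\infty/U$ and $W_2/U$ under $g'\sn_{S'}$ have covolume at most $V$, for some $V\asymp\rho^{n/2}/t$. Together they span a sublattice of full rank in a lattice of covolume $1$. Hence $V\ge1$, that is, $t\ll\rho^{n/2}$.

Write $g'$ in the form~\eqref{eq:Iwasawa}, with $n\times n$ matrices $A$ and $X$. Then
$$
\cov(g'\sn_{S'}W_Z)=q(Z)|\det A|^{-1}\det(I+E^2)^{1/2},\qquad E=A(X+S'-Z)A^t,
$$
and $dE=|\det A|^{n+1}dS'$. We unfold the integer translates of $Z$ and apply the second part of Lemma~\ref{lem:Siegel} in dimension $n$. This shows that $U$ contributes to~\eqref{eq:fibre} at most
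$$
O\Bigl(V^{n+1}\int_{\Sym_n(\R)}\det(I+E^2)^{-(n+1)/2}\,dE\Bigr)=O(V^{n+1}).
$$
The integral converges because, in terms of the eigenvalues $z_i$ of $E$, the Jacobian is $\prod_{i<j}|z_i-z_j|\le\prod_i(1+z_i^2)^{(n-1)/2}$. Summing over dyadic ranges $1\ll t\ll\rho^{n/2}$, we bound the left hand side of~\eqref{eq:fibre} by a constant times
$$
\sum_t t^k\bigl(\rho^{n/2}/t\bigr)^{n+1}\ll\rho^{n(n+1)/2}\sum_tt^{k-n}\ll\rho^{n(k+1)/2},
$$
as required.
\end{proof}

\section{Bounds of Gauss sums}

\subsection{Structure of large Gauss sums}
For a Lagrangian $W$, a point $\vx=(\vy,X)$ and a positive diagonal matrix $M$ we put $\delta_W(X;M)=\cov(\sa_M\sn_XW)$ and
$$
\Delta_W(\vx;M)=\min_\beta\,\cov\bigl\{\bigl(M^{-1}\vh,\,M(X\vh+\vu),\,2\vy\cdot\vh-\beta(\vh,\vu)\bigr):~(\vh,\vu)\in W\bigr\},
$$
where $\beta$ runs over the homomorphisms $W\to\Z$. We view $\ell_\beta=2\vy\cdot\vh-\beta(\vh,\vu)$ as a linear form in the vector $\sa_M\sn_X(\vh,\vu)$. The last lattice is then the graph of $\ell_\beta$, so
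\begin{equation}\label{eq:graph}
\Delta_W(\vx;M)=\delta_W(X;M)\min_\beta\bigl(1+\|\ell_\beta\|^2\bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:prop}
\begin{itemize}
\item[(i)] If $M'\le M$ entrywise, then replacing $M$ by $M'$, or $M'$ by $M$, multiplies $\delta_W$ and $\Delta_W$ by at most $\det M/\det M'$.
\item[(ii)] If $\vc\in\Z^k$ and $|\vc|\ll N$, then $\Delta_W((\vy+X\vc,X);N)\asymp\Delta_W((\vy,X);N)$.
\item[(iii)] As $\vx$ varies in an $N$-box, $\Delta_W(\vx;N)$ changes by a bounded factor, and so does $\delta_W(X;M)$ for any $M\le N$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) the lattices are related by a diagonal map with entries $(M_i/M_i')^{\pm1}$ and $1$. In (ii) we use $2X\vc\cdot\vh=2\vc\cdot(X\vh+\vu)-2\vc\cdot\vu$ and absorb the last term in $\beta$. The lattices are then related by a unipotent map with bounded entries. The same is true in (iii).
\end{proof}

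The following is our form of the height bound for theta sums, compare~\cite{MW2}.

\begin{lemma}\label{lem:struct}
Fix a real smooth function $\omega$ with compact support in $\R^k$. For any $\vx\in\R^m$ and any positive diagonal $M$ there is a Lagrangian $W$ with
$$
\Bigl|\sum_{\vn\in\Z^k}\omega(M^{-1}\vn)\e(P_\vx(\vn))\Bigr|^2\ll\frac{\det M}{\Delta_W(\vx;M)},
$$
where the implied constant also depends on $\omega$.
\end{lemma}

\begin{proof}
Denote the sum by $S$, and put $g=\sa_M\sn_X$ and $\Lambda=g\Z^{2k}$. We open $|S|^2$, write the two variables as $\vn+\vh$ and $\vn$, and apply Poisson summation in $\vn$. This gives
$$
|S|^2=\det M\sum_{\vh,\vu\in\Z^k}\e(\vy\cdot\vh-\vh\cdot\vu/2)\,\varUpsilon(g(\vh,\vu)),
$$
with the Schwartz function
$$
\varUpsilon(\xi,\zeta)=\int_{\R^k}\omega(\vt+\xi/2)\,\omega(\vt-\xi/2)\,\e(\vt\cdot\zeta)\,d\vt .
$$
The factor $\e(\vh\cdot\vu/2)$ is constant on the cosets of $2\Z^{2k}$. Poisson summation on each coset yields
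$$
|S|^2\ll\det M\sum_\beta|\widehat\varUpsilon(-\ell_\beta/2)|,
$$
where now $\beta$ runs over the homomorphisms $\Z^{2k}\to\Z$ and $\ell_\beta$ is a linear form on all of $\R^{2k}$. These forms make up a translate of the dual lattice of $\Lambda$, which is isometric to $\Lambda$ because $g$ is symplectic. Hence a ball of radius $1/4$ contains at most $K$ of them, where $K$ is the number of vectors of $\Lambda$ of length at most $1/2$. By the rapid decay of $\widehat\varUpsilon$,
$$
|S|^2\ll K\det M\,\bigl(1+\min_\beta\|\ell_\beta\|\bigr)^{-1}.
$$
Restriction to a subspace does not increase $\|\ell_\beta\|$. By~\eqref{eq:graph} it remains to find a Lagrangian $W$ with $K\ll1/\cov(gW)$.

The symplectic form is integral on $\Lambda$, so the $K$ short vectors span an isotropic subspace. Let $gU$ be its intersection with $\Lambda$. This lattice has covering radius $O(1)$ in its span, whence $K\ll1/\cov(gU)$. If $\rank U<k$, then~\eqref{eq:quot} and Minkowski's theorem give a primitive isotropic $U'\supset U$ of rank one greater with $\cov(gU')\ll\cov(gU)$. After at most $k$ such steps we reach $W$.
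\end{proof}

\subsection{Frequency of large Gauss sums}

\begin{lemma}\label{lem:freq}
Let $1\le M_1,\ldots,M_k\le N$, let $L\ge N^k/\det M$ and let $\vartheta>0$. The set of $\vx\in\T_m$ for which some Lagrangian $W$ satisfies
\begin{equation}\label{eq:two}
\Delta_W(\vx;N)\le\vartheta\mand\delta_W(X;M)\le\vartheta/L
\end{equation}
has measure $O\bigl(\vartheta^{k+2}L^{-2/(k+1)}\bigr)$.
\end{lemma}

\begin{proof}
First fix $X$ and $W$ with $\delta=\delta_W(X;N)\le\vartheta$. The group $\operatorname{Hom}(W,\R/\Z)$ is the space of linear forms on the span of $\sa_N\sn_XW$ modulo the dual lattice, so it is a torus of volume $1/\delta$. As $(\vy,\vt)$ runs over $[0,1]^{2k}$, the homomorphism
$$
(\vh,\vu)\mapsto2\vy\cdot\vh+\vt\cdot(X\vh+\vu)=(2\vy+X\vt)\cdot\vh+\vt\cdot\vu
$$
is uniformly distributed in this torus. The form $\vt\cdot(X\vh+\vu)$ has norm at most $\sqrt k$. So if $\Delta_W(\vx;N)\le\vartheta$, then by~\eqref{eq:graph} this homomorphism is within $O(\vartheta/\delta)$ of zero for every $\vt$. Therefore such $\vy\in[0,1]^k$ have measure $O((\vartheta/\delta)^k\delta)$.

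Now let $R\in\{1,2,4,\ldots\}$ and consider those $W$ with
$$
\vartheta/(2R)<\delta_W(X;N)\le\vartheta/R\mand\delta_W(X;M)\le\vartheta/L .
$$
Each of them contributes measure $O(R^{k-1}\vartheta)$ in $\vy$. We bound their mean number over $X$ by Lemmas~\ref{lem:Siegel} and~\ref{lem:thick}, once with $N$ and once with $M$. For $M$, the product in Lemma~\ref{lem:thick} is at most $\prod_{i<j}N^2/(M_iM_j)\le L^{k-1}$. So the mean number is
$$
\ll\vartheta^{k+1}\min\{R^{-k-1},L^{-2}\}\le\vartheta^{k+1}R^{-k}L^{-2/(k+1)}.
$$
Summation over $R$ completes the proof.
\end{proof}

\section{Proofs of Theorem~\ref{thm:cover} and of the convergence case}

\subsection{Proof of Theorem~\ref{thm:cover}}
Take a smooth function $\varphi$ on $\R$ with $\varphi(t)=1$ for $t\le1/3$ and $\varphi(t)+\varphi(1-t)=1$. Then $\varphi_0(t)=\varphi(t)-\varphi(2t)$ is supported in $[1/6,2/3]$, and
$$
\sum_{l=0}^\infty\bigl(\varphi_0(2^lt)+\varphi_0(2^l(1-t))\bigr)
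$$
is the characteristic function of $(0,1)$. We put $N_1=N+1$ and use this with $t=n_i/N_1$ for each $i$. Thus $G_k(\vx;N)$ is a sum of the pieces
$$
\sum_{\vn\in\Z^k}\omega(M^{-1}(\vn-\vc))\e(P_\vx(\vn)),\qquad M_i=N_1/L_i,\quad\vc\in\{0,N_1\}^k,
$$
where $L_1,\ldots,L_k\in\{1,2,4,\ldots\}$ and $\omega$ is one of $2^k$ fixed functions. A piece vanishes unless all $M_i\ge1$.

Write $L=L_1\cdots L_k$ and $\eps=1/((k+1)(k+2))$. Note that any negative power of $L$ is summable over $(L_1,\ldots,L_k)$.

Let $\vx\in\cA(N_0,Q)$, with a corresponding length $N\ge N_0$. Then some piece has modulus $\gg N_1^kQ^{-1/2}L^{-\eps/2}$. The substitution $\vn\mapsto\vn+\vc$ replaces $\vy$ by $\vy+X\vc$, and $\det M=N_1^k/L$. So Lemma~\ref{lem:struct} gives a Lagrangian $W$ with
$$
\delta_W(X;M)\le\Delta_W((\vy+X\vc,X);M)\ll QL^{\eps-1}N_1^{-k}.
$$
Using Lemma~\ref{lem:prop} we pass from $M$ to $N_1$, remove $\vc$, and pass from $N_1$ to $N_0$. We obtain
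$$
\Delta_W(\vx;N_0)\ll QL^{\eps}N_0^{-k}.
$$
Next put $M_i'=\max\{1,N_0/L_i\}$. Then $M'\le M$ and $\det M'\ge N_0^k/L$, and hence
$$
\delta_W(X;M')\ll QL^{\eps-1}N_0^{-k}.
$$
These two inequalities do not involve $N$. By Lemma~\ref{lem:prop}(iii) they hold throughout any $N_0$-box containing $\vx$. They are of the form~\eqref{eq:two}, for $N_0$, $M'$ and some $\vartheta\asymp QL^\eps N_0^{-k}$.

Now divide $\T_m$ into $N_0^w$ equal $N_0$-boxes. By Lemma~\ref{lem:freq}, those which meet $\cA(N_0,Q)$ have total measure
$$
\ll\sum_{L_1,\ldots,L_k}\bigl(QL^\eps N_0^{-k}\bigr)^{k+2}L^{-2/(k+1)}
=Q^{k+2}N_0^{-w}\sum_{L_1,\ldots,L_k}L^{-1/(k+1)}\ll Q^{k+2}N_0^{-w}.
$$
So there are $O(Q^{k+2})$ of them. \qed

\subsection{Concluding the proof of the convergence case}
Put
$$
\Psi(N,r)=\max\{1,(Nr)^{-1}\}^k\max\{1,(N^2r)^{-1}\}^\kappa .
$$
An $N$-box can be covered by $O(\Psi(N,r))$ sets of diameter $r$, and one such set covers at most the proportion $1/\Psi(N,r)$ of it. The two monotonicity properties of $f$ give
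\begin{equation}\label{eq:Phi}
\Phi_f(N)=\min_{r>0}f(r)\Psi(N,r),
\end{equation}
and the minimum is attained at some $r\le1/N$. In particular, $\Phi_f(N)$ is non-increasing and tends to zero, while $N^w\Phi_f(N)$ is non-decreasing. Also $N_\psi(q)$ is non-decreasing and tends to infinity. So the series of Theorem~\ref{thm:main} converges if and only if
\begin{equation}\label{eq:cond}
\sum_{j=0}^\infty2^{j(k+2)}\Phi_f(N_\psi(2^j))<\infty .
\end{equation}

Assume that~\eqref{eq:cond} holds. By Theorem~\ref{thm:cover}, the set $\bigcap_{N_0}\cA(N_0,Q)$ is finite for each $Q$. Hence $G_k(\vx;N)=o(N^k)$ outside a countable set. If $\vx\in\cE_k(\psi)$ is not in this countable set, then for infinitely many $j$ there is $N$ with
$$
|G_k(\vx;N)|\ge\psi(N)\mand2^j\le N^{2k}/\psi(N)^2<2^{j+1}.
$$
For these $j$ we have $N\ge N_\psi(2^j)$, and so $\vx\in\cA(N_\psi(2^j),2^{j+1})$. By Theorem~\ref{thm:cover} and~\eqref{eq:Phi}, the last set has a cover $\{\cU_i\}$ with
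$$
\diam\cU_i\le1/N_\psi(2^j)\mand\sum_if(\diam\cU_i)\ll2^{j(k+2)}\Phi_f(N_\psi(2^j)).
$$
Taking the union of these covers over $j\ge j_0$ and letting $j_0\to\infty$, we obtain $\cH^f(\cE_k(\psi))=0$. \qed

\section{Proof of the divergence case of Theorem~\ref{thm:main}}

\subsection{Large values near rational points}
For $X\in\cX(H)$, the map $\vh\mapsto\frac12\vh\cdot X\vh$ is a homomorphism from $\Lambda_X$ to $\R/\Z$. Hence
$$
\cY_X=\{\vy\in\R^k:~P_{(\vy,X)}(\vh)\in\Z\text{ for all }\vh\in\Lambda_X\}
$$
is a coset of the dual lattice $\Lambda_X^*$, and has $q(X)$ elements modulo $1$. Let
$$
\cR(H)=\{(\vy,X):~X\in\cX(H),\ \vy\in\cY_X\}.
$$
We call $\vx\in\cR(H)$ \textit{$N$-good} if
$$
|G_k(\vx';N)|\ge\tfrac14N^k(2H)^{-k/2}
$$
whenever $\vx$ and $\vx'$ lie in a common $T$-box with $T\ge6mN$.

\begin{lemma}\label{lem:good}
Let $N\ge H\ge1$ and $X\in\cX(H)$. The proportion of $\vy\in\cY_X$ modulo $1$ for which $(\vy,X)$ is not $N$-good is $O(H^2/N^2)$.
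\end{lemma}

\begin{proof}
Let $q=q(X)$, $\vy\in\cY_X$ and $\vx=(\vy,X)$. The function $\e(P_\vx(\vn))$ is periodic modulo $\Lambda_X$. Its mean value $\mu$ satisfies
$$
|\mu|^2=q^{-2}\sum_{\vh\bmod\Lambda_X}\e(P_\vx(\vh))\sum_{\vn\bmod\Lambda_X}\e(\vn\cdot X\vh)=q^{-1}.
$$
For $\vx'$ as in the definition we have $P_{\vx'}(\vn)=P_\vx(\vn)+p(\vn/N)$, where the $m$ coefficients of the polynomial $p$ are at most $1/(6m)$ in absolute value. So $|p|\le1/6$ on $[0,1]^k$, and $J=\int_{[0,1]^k}\e(p(\vt))\,d\vt$ satisfies $|J|\ge1/2$. By Cauchy's estimates, $\e(p(\vt))=\sum_\nu c_\nu\vt^\nu$ with $c_\nu\ll2^{-|\nu|}$, where $|\nu|$ is the total degree of the multi-index $\nu$.

The lattice $N^{-1}\Lambda_X$ has a fundamental cell of diameter $O(H/N)$. So for each class $\vh\in\Z^k/\Lambda_X$,
$$
\frac q{N^k}\sum_{\substack{\vn\in\{1,\ldots,N\}^k\\ \vn\equiv\vh\bmod\Lambda_X}}(\vn/N)^\nu=\int_{[0,1]^k}\vt^\nu d\vt+\eta_{\nu,\vh},
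\qquad\eta_{\nu,\vh}\ll(1+|\nu|)H/N .
$$
It follows, uniformly in $\vx'$, that
$$
G_k(\vx';N)=N^k\mu J+O\bigl(N^kq^{-1}E(\vy)\bigr),
$$
where
$$
E(\vy)=\sum_\nu2^{-|\nu|}\Bigl|\sum_{\vh\bmod\Lambda_X}\eta_{\nu,\vh}\,\e(P_\vx(\vh))\Bigr|.
$$
The numbers $\eta_{\nu,\vh}$ do not depend on $\vy$, and $\Lambda_X^*/\Z^k$ is the dual group of $\Z^k/\Lambda_X$. By orthogonality, the inner sum has mean square $\sum_\vh|\eta_{\nu,\vh}|^2$ over $\vy\in\cY_X$ modulo $1$. Therefore $E(\vy)$ has mean square $O(qH^2/N^2)$. By Chebyshev's inequality, the error term is at most $\frac14N^kq^{-1/2}$ outside a proportion $O(H^2/N^2)$ of the $\vy$. The main term has modulus at least $\frac12N^kq^{-1/2}$, and $q\le(2H)^k$.
\end{proof}

\subsection{Spacing of the rational points}
We say that a shape $(a,b)$ is \textit{$H$-critical} if
$$
a^2\le b\le a\mand a^kb^\kappa=H^{-w}.
$$

\begin{lemma}\label{lem:spacing}
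If $(a,b)$ is $H$-critical, then there are $O(H^w)$ pairs of points of $\cR(H)\cap\T_m$ which lie in a common box of shape $(2a,2b)$.
\end{lemma}

\begin{proof}
We can write $b=\rho H^{-2}$ and $a=(\sigma H)^{-1}$, where $\sigma=\rho^{(k+1)/2}$ and $1\le\rho\le H^2$. Fix $X_1,X_2\in\cX(H)$ with $\|X_1-X_2\|\ll b$, and let $n=\rank(X_1-X_2)$.

Let $c>0$ be a small constant. Choose a non-negative Schwartz function $\chi$ with $\chi\ge1$ on $[-2,2]^k$ whose Fourier transform is supported in the ball of radius $c$. Consider the pairs $(\vy_1,\vy_2)\in\cY_{X_1}\times\cY_{X_2}$, taken modulo $1$, with $\vy_1-\vy_2\in[-2a,2a]^k+\Z^k$. By Poisson summation their number is at most
$$
a^k\sum_{\vh\in\Z^k}\widehat\chi(a\vh)\sum_{\vy_1,\vy_2}\e(\vh\cdot(\vy_1-\vy_2))
\ll a^kH^{2k}\,\#\{\vh\in\Lambda_{X_1}\cap\Lambda_{X_2}:~|\vh|\le c/a\}.
$$
For each $\vh$ counted on the right, $(X_1-X_2)\vh$ is an integer vector of length $O(cb/a)$. Since $b\le a$, it is zero if $c$ is small enough. So these $\vh$ lie in a ball of radius $c\sigma H$ in a subspace of dimension $k-n$. They are $H/2$ apart, and hence there are $O(\sigma^{k-n})$ of them.

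Thus $X_1,X_2$ give rise to $O(H^k\sigma^{-n})$ pairs of points. By Lemma~\ref{lem:rank}, for each $n$ there are $O(H^{2\kappa}\sigma^n)$ choices of $X_1,X_2$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:boxes}
Let $\cV\subseteq\T_m$ be a finite union of dyadic cubes, and let $H$ and $N/H$ be large in terms of $\cV$. Let $\vt$ be obtained from an $H$-critical shape by rounding both sides up to powers of $2$. Then $\gg\lambda(\cV)^2H^w$ dyadic boxes of shape $\vt$ contain an $N$-good point of $\cR(H)\cap\cV$.
\end{lemma}

\begin{proof}
Each $\cY_X$ is a translate of a lattice with a fundamental cell of diameter $O(1/H)$. So by Lemma~\ref{lem:ubiq} the set $\cV$ contains $\gg\lambda(\cV)H^w$ points of $\cR(H)$. By Lemma~\ref{lem:good}, only $O(H^{w+2}N^{-2})$ of them are not $N$-good. Now apply the Cauchy inequality and Lemma~\ref{lem:spacing}.
\end{proof}

\subsection{Choice of scales}
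From now on the series in Theorem~\ref{thm:main} diverges, so that $N_\psi(q)$ is always finite. We write $\Phi=\Phi_f$. Multiplying $f$ by a constant, we may assume that $f(r)\ge r^m$ for $r\le1$, and then $\Phi(N)\ge N^{-w}$.

We claim that there are strictly increasing powers of two $H_i\ge1$ and non-decreasing integers $N_i\to\infty$ with
\begin{equation}\label{eq:scales}
\psi(N_i)\le\tfrac14N_i^k(2H_i)^{-k/2},\qquad H_i^w\Phi(N_i)\to0,\qquad\sum_iH_i^w\Phi(N_i)=\infty .
\end{equation}
Indeed, as~\eqref{eq:cond} fails, the choice $H_i=2^i$, $N_i=N_\psi(16(2H_i)^k)$ has the first and third properties. If it lacks the second, then $H_i^w\Phi(N_i)\ge c>0$ along a subsequence. We pass to it and thin it out so that, after relabelling, $\Phi(N_{i+1})\le4^{-w}\Phi(N_i)$. Then we decrease $H_i$ to the largest power of $2$ with $H_i^w\Phi(N_i)\le c/i$ and discard finitely many terms. This gives~\eqref{eq:scales}. Note that~\eqref{eq:scales} implies $N_i/H_i\to\infty$.

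Let $T_i$ be the power of $2$ with $6mN_i\le T_i<12mN_i$. Put
$$
v(T,\tau)=\tau^m\Psi(T,\tau)=\max\{\tau,T^{-1}\}^k\max\{\tau,T^{-2}\}^\kappa,
$$
and let $\tau_i$ be the largest power of $2$ with
\begin{equation}\label{eq:tau}
v(T_i,\tau_i)\le\Phi(T_i).
\end{equation}
Then $\tau_i\ge T_i^{-2}$ and $\tau_i\to0$. The dyadic cubes of side $\tau_i$ which meet a given dyadic $T_i$-box together form a dyadic box, whose shape and volume are
$$
\vs_i=\bigl(\max\{\tau_i,T_i^{-1}\},\,\tau_i\bigr)\mand v_i=v(T_i,\tau_i)\asymp\Phi(N_i).
$$

\begin{lemma}\label{lem:monot}
We have $\tau_{i+1}\le\tau_i$, and hence $\vs_{i+1}\le\vs_i$ in both coordinates.
\end{lemma}

\begin{proof}
Let $\tau=\tau_{i+1}$. By~\eqref{eq:Phi} it suffices to check that $v(T_i,\tau)\le f(r)\Psi(T_i,r)$ for $0<r\le1$. If $r\ge\tau$, this follows from $v(T_i,\tau)\le v(T_i,r)$ and $r^m\le f(r)$. If $r<\tau$, then $\Psi(T,\tau)/\Psi(T,r)$ is a non-decreasing function of $T$, and so
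$$
\frac{v(T_i,\tau)}{\Psi(T_i,r)}\le\frac{v(T_{i+1},\tau)}{\Psi(T_{i+1},r)}\le\frac{\Phi(T_{i+1})}{\Psi(T_{i+1},r)}\le f(r),
$$
as required.
\end{proof}

Discarding finitely many terms, we may assume that all $\tau_i\le1$. We represent a shape $(a,b)$ by the point $(\log a^{-1},\log b^{-1})$, and join the shapes $(1,1),\vs_1,\vs_2,\ldots$ in this order by line segments. By Lemma~\ref{lem:monot}, both coordinates are non-decreasing along the resulting unbounded path. Its vertices satisfy $a^2\le b\le a$, which is a convex condition in these coordinates. Hence for each $i$ the path contains an $H_i$-critical shape. We round its sides up to powers of $2$ and call the result $\vt_i$. Since the sides of each $\vs_l$ are powers of $2$, we have, coordinatewise,
\begin{equation}\label{eq:nested}
\vt_i\le\vs_l\quad\text{or}\quad\vs_l\le\vt_i,\qquad\text{for all }i,l .
\end{equation}

\subsection{A set of full measure}
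Let $\cU_i$ be the union of the dyadic cubes of side $\tau_i$ which meet a dyadic $T_i$-box in $\T_m$ throughout which $|G_k(\vx;N_i)|\ge\psi(N_i)$.

\begin{lemma}\label{lem:full}
Almost every point of $\T_m$ belongs to infinitely many of the sets $\cU_i$.
\end{lemma}

\begin{proof}
Otherwise, for some $i_0$ the set $\cF=\T_m\setminus\bigcup_{i\ge i_0}\cU_i$ has measure $\phi>0$. Let $0<\eps<\phi/2$, and choose a finite union of dyadic cubes $\cV\subseteq\T_m$ whose symmetric difference with $\cF$ has measure less than $\eps$. In this proof the implied constants may depend on $\phi$, but not on $\eps$ or $\cV$. All indices are at least $i_0$ and large in terms of $\cV$.

By Lemma~\ref{lem:boxes} there is a set $\cZ_i\subseteq\cR(H_i)\cap\cV$ of $N_i$-good points, lying in distinct dyadic boxes of shape $\vt_i$, with $\#\cZ_i\asymp H_i^w$. Let $\cB_i$ be the union of the dyadic boxes of shape $\vs_i$ which contain these points. By the first condition in~\eqref{eq:scales}, and since the sides of $\vs_i$ tend to zero,
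$$
\cB_i\subseteq\cU_i\cap\cV\subseteq\cV\setminus\cF .
$$
Put $\mu_i=H_i^wv_i$. By~\eqref{eq:scales} we have $\mu_i\to0$ and $\sum\mu_i=\infty$. In particular $v_i<H_i^{-w}$, so $\vs_i\le\vt_i$ by~\eqref{eq:nested}. Thus the boxes forming $\cB_i$ are distinct, and $\lambda(\cB_i)\asymp\mu_i$.

Let $l<i$. By~\eqref{eq:nested}, a dyadic box of shape $\vs_l$ contains at most $1+v_lH_i^w$ points of $\cZ_i$. By Lemma~\ref{lem:monot}, it contains every box of $\cB_i$ which it meets. Therefore
$$
\lambda(\cB_l\cap\cB_i)\le\#\cZ_l\,(1+v_lH_i^w)\,v_i\ll(H_l/H_i)^w\mu_i+\mu_l\mu_i .
$$
As $H_{i+1}\ge2H_i$, for any finite range of indices we obtain
$$
\sum_{l,i}\lambda(\cB_l\cap\cB_i)\ll\sum_i\mu_i+\Bigl(\sum_i\mu_i\Bigr)^2 .
$$
We choose the range so that $\sum_i\mu_i\ge1$. The Cauchy inequality now gives
$$
\eps>\lambda\Bigl(\bigcup_i\cB_i\Bigr)\ge\Bigl(\sum_i\lambda(\cB_i)\Bigr)^2\Big/\sum_{l,i}\lambda(\cB_l\cap\cB_i)\gg1,
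$$
which is false for small $\eps$.
\end{proof}

\subsection{Concluding the proof}
We use the mass transference principle from balls to open sets. It is due to Koivusalo and Rams~\cite{KR} for the dimension and to Zhong~\cite[Theorem~1.6]{Zhong} for the measure. The form below is~\cite[Theorems~2.4 and~2.5]{He}, applied to a cube with the maximum norm.

\begin{lemma}\label{lem:MTP}
Let $f$ be a dimension function and $\fQ\subseteq\R^m$ a closed cube. Let $\fD_1,\fD_2,\ldots\subseteq\fQ$ be open cubes, with sides tending to zero, such that $\lambda(\limsup\fD_j)=\lambda(\fQ)$. Let $\cO_j\subseteq\fD_j$ be open sets with $\cH^f_\infty(\cO_j)\ge c\lambda(\fD_j)$, where $c>0$ does not depend on $j$. Then $\cH^f(\limsup\cO_j)=\cH^f(\fQ)$.
\end{lemma}

Let $\fD$ be one of the cubes forming $\cU_i$, let $\fB$ be a corresponding $T_i$-box, and let $\cO$ be the interior of $\fD\cap\fB$. Then $\lambda(\cO)=\lambda(\fB)/\Psi(T_i,\tau_i)$. If $\cO$ is covered by sets of diameters $r_1,r_2,\ldots$, then by comparing volumes and using~\eqref{eq:Phi} we get
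$$
\frac1{\Psi(T_i,\tau_i)}\le\sum_j\frac1{\Psi(T_i,r_j)}\le\frac1{\Phi(T_i)}\sum_jf(r_j).
$$
Together with~\eqref{eq:tau} this gives $\cH^f_\infty(\cO)\ge\tau_i^m=\lambda(\fD)$.

By Lemma~\ref{lem:full}, we can apply Lemma~\ref{lem:MTP} to the interiors of those cubes $\fD$, for all $i$, which lie in $\fQ$. Each $i$ contributes finitely many cubes and $N_i\to\infty$. So a point in infinitely many of the sets $\cO$ belongs to $\cE_k(\psi)\cap\fQ$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proofs of Corollaries~\ref{cor:dim}, \ref{cor:crit} and~\ref{cor:exact}}

\subsection{A simpler form of the series}
Let $0<s\le m$ and $\eta\in\R$, with $\eta=0$ if $s=m$. Let $f$ be a dimension function which equals $r^s(\log r^{-1})^\eta$ for small $r$. In this section the implied constants may depend on $f$. For $N\ge2$ we have
$$
\Phi_f(N)\asymp N^{-\max\{s,2s-k\}}(\log N)^\eta .
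$$
Put $Q_j=\max\{N^{2k}/\psi(N)^2:~2^j\le N<2^{j+1}\}$. Then $N_\psi(q)\asymp2^j$ for the least $j$ with $Q_j\ge q$. Since $\sum_{l\ge j}\Phi_f(2^l)\ll\Phi_f(2^j)$, it follows that
$$
\Phi_f(N_\psi(q))\asymp\sum_{j:~Q_j\ge q}\Phi_f(2^j).
$$
We multiply by $q^{k+1}$, sum over $q$, and note that $\sum_j\Phi_f(2^j)<\infty$. Thus the series of Theorem~\ref{thm:main} converges if and only if
\begin{equation}\label{eq:simple}
\sum_{j=1}^\infty j^\eta\,2^{-j\max\{s,2s-k\}}\max_{2^j\le N<2^{j+1}}\Bigl(\frac{N^k}{\psi(N)}\Bigr)^{2k+4}<\infty .
\end{equation}

\subsection{Concluding the proofs}
The number $s_k(\alpha)$ lies in $(0,m)$ and is the solution $s$ of
$$
\max\{s,2s-k\}=k(1-\alpha)(2k+4).
$$
In Corollary~\ref{cor:dim}, the series~\eqref{eq:simple} with $\eta=0$ converges for $s>s_k(\alpha)$ and has unbounded terms for $s<s_k(\alpha)$. In Corollary~\ref{cor:crit}, with $s=s_k(\alpha)$ and $\eta=0$, its terms are of order $g(j\log2)^{-2k-4}$. Both corollaries now follow from Theorem~\ref{thm:main}.

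For Corollary~\ref{cor:exact}, put $\psi_\gamma(N)=N^{k\alpha}(\log2N)^\gamma$. The set in question is contained in $\cE_k(\psi_{\gamma-1})$, so its dimension is at most $s_k(\alpha)$. On the other hand, it contains
$$
\cE_k(\psi_\gamma)\setminus\bigcup_{l=1}^\infty\cE_k(\psi_{\gamma+1/l}).
$$
Take $s=s_k(\alpha)$ and $\eta=(2k+4)\gamma-1$. Then~\eqref{eq:simple} fails for $\psi_\gamma$ and holds for every $\psi_{\gamma+1/l}$. Hence the last set has infinite $\cH^f$-measure, and so its dimension is at least $s_k(\alpha)$. \qed

\end{document}
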